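\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{claim}[defn]{Claim}
\newtheorem{obs}[defn]{Observation}
\newtheorem{fact}[defn]{Fact}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{disc}[defn]{Discussion}
\newtheorem{qst}[defn]{Question}
\newtheorem*{ftheorem}{Theorem}

\newcommand{\tlf}{\triangleleft}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\eff}{\mathcal{F}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\Fold}{\operatorname{Fold}}
\newcommand{\tfeq}{T^*_{\mathrm{feq}}}
\newcommand{\tord}{T_{\mathrm{ord}}}
\newcommand{\ind}{\downarrow^{K}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{Maximality in the interpretability order at $\aleph_2$ is independent of ZFC}
\author{Claude}
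\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malliaris and Shelah proved, under instances of GCH, that the maximal theories in the interpretability order $\tlf^*$ are those with $SOP_2$. We show that at a fixed cardinal the set-theoretic hypothesis cannot be dropped. If $2^{\aleph_1}=\aleph_2$, the $\tlf^*_{\aleph_2}$-maximal theories are those with $SOP_2$, but it is consistent with $2^{\aleph_1}=\aleph_3$ that every non-simple theory is $\tlf^*_{\aleph_2}$-maximal. For Keisler's order even $2^{\aleph_1}=\aleph_2$ is not enough: it is consistent with this equality that every regular ultrafilter on $\omega_1$ which saturates a non-simple theory is good. Both results come from a new criterion for saturation of models of Peano arithmetic.
\end{abstract}

\maketitle

The interpretability order compares theories by asking when saturation of one forces saturation of the other. In \cite{MS17}, Malliaris and Shelah showed in ZFC that theories with $SOP_2$ are maximal in this order. Together with the converse, obtained under instances of GCH by D\v{z}amonja and Shelah \cite{DS} and Shelah and Usvyatsov \cite{SU}, this characterizes the maximal class. The same characterization is conjectured for Keisler's order \cite{MS16}.

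The model theory has since become much clearer. Mutchnik \cite{Mu} and Chernikov \cite{Ch26} proved that $SOP_1$, $SOP_2$ and $SOP_3$ coincide, so Kim-independence \cite{KR1} provides a structure theory for $NSOP_2$. Simple theories are known to be non-maximal for $\tlf^*$ in ZFC \cite{MS19,Ul}. For general $NSOP_2$ theories, however, the cardinal arithmetic has remained. One might hope that the structure theory would remove it, giving a ZFC proof that $SOP_2$ characterizes maximality in $\tlf^*_\lambda$ for each regular $\lambda\geq\aleph_2$. We prove that there is no such proof.

\begin{ftheorem}[Theorem \ref{t:main}]
The statement ``a countable theory is $\tlf^*_{\aleph_2}$-maximal if and only if it has $SOP_2$'' is independent of ZFC. It follows from $2^{\aleph_1}=\aleph_2$. On the other hand, it is consistent that $2^{\aleph_1}=\aleph_3$ and every non-simple theory is $\tlf^*_{\aleph_2}$-maximal.
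\end{ftheorem}

Thus the characterization can fail at the least possible violation of the relevant instance of GCH. For ultrapowers it can fail even when that instance holds.

\begin{ftheorem}[Theorem \ref{t:keisler}]
It is consistent that $2^{\aleph_1}=\aleph_2$ and every regular ultrafilter on $\omega_1$ which saturates some non-simple theory is $\aleph_2$-good.
\end{ftheorem}

The proofs pass through another theorem of \cite{MS17}, which reduces saturation of a model of arithmetic to filling symmetric cuts. We show that, consistently, $(\aleph_1,\aleph_1)$-cuts are filled as soon as functions of size $\aleph_1$ are coded.

\begin{ftheorem}[Conclusion \ref{c:pa}]
It is independent of ZFC whether every model of PA which codes all its partial functions of size at most $\aleph_1$ is $\aleph_2$-saturated.
\end{ftheorem}

No large cardinals are used. These results concern one cardinal, whereas $\tlf^*$ without a subscript refers to all sufficiently large regular cardinals. We do not decide whether ZFC proves the characterization for that eventual order, nor the conjecture for Keisler's order over all index sets.

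The main new ingredient is a finite combinatorial statement, Lemma \ref{l:transversal}. The systems of trees to which it applies are modelled on Velleman's simplified morasses \cite{Ve}. The counting argument which ends the proof of Theorem \ref{t:pa} is in the spirit of Benda and Ketonen's work on regularity of ultrafilters \cite{BK}. The non-maximality half of the independence is essentially due to \cite{DS,SU}. We need it at $\aleph_1$ and without CH, so we give a short proof in \S\ref{s:nsop}, which does not depend on \S\S\ref{s:root}--\ref{s:pa}.

\tableofcontents

\section{Background on the two orders}

The letters $T,T_0$ denote complete countable theories with infinite models, and $\tord$ is the theory of dense linear order without endpoints. We use the conventions of \cite[\S1]{DS}.

\begin{defn}
For regular $\lambda$, write $T_0\tlf^*_\lambda T$ if some theory $T_*$ with $|T_*|<\lambda$ interprets $T_0$ and $T$ in such a way that, in every model of $T_*$, if the interpreted model of $T$ is $\lambda$-saturated then so is the interpreted model of $T_0$. Call $T$ \emph{$\tlf^*_\lambda$-maximal} if this holds for all $T_0$.
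\end{defn}

A regular ultrafilter $\mathcal D$ on $\kappa$ \emph{saturates} $T$ if $M^\kappa/\mathcal D$ is $\kappa^+$-saturated for some, equivalently every, $M\models T$. It saturates all countable theories if and only if it is $\kappa^+$-good \cite{Ke}.

\begin{fact}[{\cite[\S6]{MS17}, \cite{MS16}; see also \cite{Ul}}]\label{f:sop2}
Suppose $T$ has $SOP_2$ and $\kappa$ is infinite. Then $T$ is $\tlf^*_{\kappa^+}$-maximal, and every regular ultrafilter on $\kappa$ which saturates $T$ is $\kappa^+$-good.
\end{fact}

A \emph{$(\kappa,\kappa)$-cut} is a sequence of intervals $[a_\alpha,b_\alpha]$, $\alpha<\kappa$, with empty intersection, where the $a_\alpha$ strictly increase and the $b_\alpha$ strictly decrease. Intervals are always closed and nonempty.

\begin{fact}[{\cite[\S4]{MS17}}]\label{f:pa}
Let $\lambda$ be uncountable. A model of PA is $\lambda$-saturated provided its order has cofinality at least $\lambda$ and has no $(\kappa,\kappa)$-cut for regular $\kappa<\lambda$.
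\end{fact}

\begin{fact}[{\cite[III.7]{Sh}; see \cite{KKS,Ch14}}]\label{f:tp2}
A non-simple theory has $SOP_2$ or $TP_2$. In the second case there are a formula $\varphi(\bar x,\bar y)$ and an array $\langle\bar a_{i,j}:i,j<\omega\rangle$ such that the formulas $\varphi(\bar x,\bar a_{i,j})$, $j<\omega$, are pairwise inconsistent for each $i$, while $\{\varphi(\bar x,\bar a_{i,f(i)}):i<\omega\}$ is consistent for each $f:\omega\to\omega$.
\end{fact}

The generic theory $\tfeq$ of parametrized equivalence relations is not simple and is $NSOP_1$, hence $NSOP_2$ \cite{CR}. It will witness the failure of the characterization.

\section{Rooting labelled graphs}\label{s:root}

A \emph{labelled graph} is a finite graph in which each edge carries a label from a finite partial order $(L,\prec)$. We want to charge each edge to one of its ends so that the labels charged to any one vertex form a chain. The second clause of the next definition is there to make an induction possible.

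\begin{defn}
A \emph{rooting at $v$} assigns a chain $\Lambda(x)\subseteq L$ to each vertex $x$ so that $\Lambda(v)=\emptyset$ and, for each edge $xy$ with label $\ell'$:
\begin{enumerate}
\item[(R1)] $\ell'\in\Lambda(x)\cup\Lambda(y)$;
\item[(R2)] if $\ell\prec\ell'$, then $\ell\in\Lambda(x)$ if and only if $\ell\in\Lambda(y)$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{l:reroot}
Suppose a labelled graph has a rooting at every vertex. Let $L_*\subseteq L$ be downward closed. Let $R$ be a set of vertices such that every path between two distinct members of $R$ uses a label from $L_*$. Then at every vertex $v$ there is a rooting $\Lambda'$ with $|\Lambda'(r)\setminus L_*|\leq1$ for all $r\in R$.
\end{lemma}

\begin{proof}
Start with a rooting $\Lambda$ at $v$, and let $R_0=\{r\in R:\Lambda(r)\not\subseteq L_*\}$. For $r\in R_0$, let $\ell_r$ be the least element of $\Lambda(r)\setminus L_*$ and let $\Lambda_r$ be a rooting at $r$. Let $Q_r$ be the component of $r$ in the graph formed by the edges with labels $\succ\ell_r$. These labels are outside $L_*$, so the sets $Q_r$ are pairwise disjoint and $Q_r\cap R=\{r\}$. By (R2), $\ell_r\in\Lambda(x)$ for every $x\in Q_r$. In particular $v\notin Q_r$.

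Call a pair $(x,\ell)$ \emph{$r$-revised} if $x\in Q_r$ and $\ell\succ\ell_r$. For such a pair, put $\ell\in\Lambda'(x)$ if and only if $\ell\in\Lambda_r(x)$. For pairs which are not revised, put $\ell\in\Lambda'(x)$ if and only if $\ell\in\Lambda(x)$. Since $\Lambda(x)$ is a chain, for $x\in Q_r$ we have
\[
\Lambda'(x)=\{\ell\in\Lambda(x):\ell\preceq\ell_r\}\cup\{\ell\in\Lambda_r(x):\ell\succ\ell_r\}.
\]
This is a chain, and $\Lambda'(r)\setminus L_*=\{\ell_r\}$. Nothing has changed at $v$ or on $R\setminus R_0$.

Finally, let $xy$ be an edge with label $\ell'$, and let $\ell\preceq\ell'$. Then $(x,\ell)$ is $r$-revised if and only if $(y,\ell)$ is. So each instance of (R1) or (R2) for $\Lambda'$ is the same instance for $\Lambda$ or for one of the $\Lambda_r$.
\end{proof}

\section{Folding systems}

For binary sequences of any ordinal length, $x\tle y$ means that $x$ is an initial segment of $y$, and $x\tlf y$ that it is a proper one. The longest common initial segment is $x\wedge y$.

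By a \emph{tree} we mean a finite nonempty set of binary sequences, closed under $\wedge$ and partitioned into \emph{nodes} and \emph{leaves}, in which every leaf is maximal. Nodes may also be maximal. An \emph{embedding} is an injection $f$ which respects the partition and satisfies
\[
\sigma\cat i\tle x\iff f(\sigma)\cat i\tle f(x)\qquad(i<2).
\]
Embeddings preserve $\tlf$ and $\wedge$. Every tree is isomorphic to a tree of finite sequences.

\begin{defn}
A \emph{folding system}, of finite length or of length $\omega$, consists of trees $D_m$ of finite sequences and embeddings $f^m_0,f^m_1:D_m\to D_{m+1}$ such that each pair $(f,g)=(f^m_0,f^m_1)$ satisfies:
\begin{enumerate}
\item[(F1)] if $f(x)=g(y)$, then $x=y$;
\item[(F2)] if $\tau$ is a node, $f(\tau)=g(\tau)$ and $\sigma\tlf\tau$, then $f(\sigma)=g(\sigma)$.
\end{enumerate}
For $n\leq m$, let $\ee_{n,m}$ be the set of composites of these maps from $D_n$ to $D_m$, with $\ee_{n,n}=\{\mathrm{id}\}$. For $\sigma,x\in D_m$, write $\sigma\prec_n x$ if $\sigma\tlf x$ and both lie in the range of a single member of $\ee_{n,m}$.
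\end{defn}

By induction on $m$, any two members of $\ee_{n,m}$ satisfy (F1) and (F2). Hence there is a well defined partial map $\pi_n$ from $D_m$ to $D_n$, given by $\pi_n(f(x))=x$ for $f\in\ee_{n,m}$.

\begin{obs}\label{o:basic}
Let $n\leq m$.
\begin{enumerate}
\item If $f\in\ee_{n,m}$ and $\tau\in D_n$ is a node, the $\prec_n$-predecessors of $f(\tau)$ are exactly the $f(\sigma)$ with $\sigma\tlf\tau$. Consequently $\prec_n$ is transitive.
\item For $\sigma,x\in D_{m+1}$, we have $\sigma\prec_n x$ if and only if $\sigma,x$ lie in the range of the same $f^m_i$ and $\pi_m(\sigma)\prec_n\pi_m(x)$.
\end{enumerate}
\end{obs}

\begin{proof}
Any $g\in\ee_{n,m}$ with $f(\tau)$ in its range agrees with $f$ at $\tau$ by (F1), and below $\tau$ by (F2). This gives (1), and (2) restates the definition.
\end{proof}

An \emph{$n$-transversal} in $D_m$ is a set $s$ of nodes on which $\pi_n$ is defined and injective. It determines a labelled graph $G_n(s)$, with labels in $(s,\prec_n)$, as follows. The vertices are the leaves of $D_m$. Distinct leaves $x,y$ are joined, with label $\sigma=x\wedge y$, when
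\[
\sigma\in s,\qquad\sigma\prec_n x,\qquad\sigma\prec_n y.
\]

\begin{lemma}[Transversal lemma]\label{l:transversal}
If $s$ is an $n$-transversal in $D_m$, then $G_n(s)$ has a rooting at every vertex.
\end{lemma}

\begin{proof}
Fix $n$ and argue by induction on $m\geq n$.

\step{Step 1: The case $m=n$.} Here $\prec_n$ is $\tlf$. Given a leaf $v$, let
\[
\Lambda(x)=\{\sigma\in s:x\wedge v\tle\sigma\tlf x\}.
\]
This is a chain, and it is empty for $x=v$. Distinct leaves $x,y$ cannot both agree with $v$ beyond $x\wedge y$, which gives (R1). If $\sigma\tlf x\wedge y$, then $x$ agrees with $v$ beyond $\sigma$ exactly when $y$ does, which gives (R2).

\step{Step 2: Folding the graph.} Let $s$ be an $n$-transversal in $D_{m+1}$ and let $v$ be a leaf. Write $\pi=\pi_m$ and $f_i=f^m_i$. Then $\pi$ is injective on $s$, and $\bar s=\pi[s]$ is an $n$-transversal in $D_m$.

Suppose $xy$ is an edge of $G_n(s)$ with label $\sigma$, say $\sigma\cat0\tle x$ and $\sigma\cat1\tle y$. By \ref{o:basic}(2) and the definition of embedding, $\pi(\sigma)\cat0\tle\pi(x)$, $\pi(\sigma)\cat1\tle\pi(y)$, and $\pi(\sigma)\prec_n\pi(x),\pi(y)$. So $\pi(x)\pi(y)$ is an edge of $G_n(\bar s)$ with label $\pi(\sigma)$.

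\step{Step 3: Choosing a rooting below.} Let $Z=\{x\in D_m:f_0(x)=f_1(x)\}$. Let $R$ be the set of leaves in $Z$, and let $L_*=\bar s\cap Z$, which is downward closed by (F2).

If $r\neq r'$ are in $R$, then the node $\tau=r\wedge r'$ is in $Z$, because embeddings preserve meets. Say $\tau\cat i\tle r$. Any path from $r$ to $r'$ has an edge with exactly one end extending $\tau\cat i$. The label of that edge is an initial segment of $\tau$, so it is in $L_*$.

By the inductive hypothesis and Lemma \ref{l:reroot}, $G_n(\bar s)$ has a rooting $\bar\Lambda$ at $\pi(v)$ with $|\bar\Lambda(r)\setminus L_*|\leq1$ for all $r\in R$. If $\pi(v)$ is undefined, use any leaf of $D_m$ in its place. (If $D_m$ has no leaves, $G_n(s)$ has no edges and there is nothing to prove.)

\step{Step 4: Lifting.} For a leaf $x$ of $D_{m+1}$, let $\Lambda(x)$ consist of those $\sigma\in s$ such that $\sigma$ and $x$ lie in the range of the same $f_i$ and $\pi(\sigma)\in\bar\Lambda(\pi(x))$. Then $\Lambda(v)=\emptyset$. If $xy$ has label $\sigma'$ and $\sigma\preceq_n\sigma'$, then $\sigma\prec_n x,y$ by transitivity. So the condition on ranges holds for both $x$ and $y$, and (R1) and (R2) follow from Step 2 and the same properties of $\bar\Lambda$.

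It remains to show that distinct $\sigma,\sigma'\in\Lambda(x)$ are comparable. Their images under $\pi$ are distinct, since $s$ is a transversal, and they lie in the chain $\bar\Lambda(\pi(x))$. By \ref{o:basic}(2), it suffices to put $\sigma,\sigma'$ in the range of one $f_i$. This is immediate if $x$ lies in only one of the two ranges. Otherwise $\pi(x)\in R$, so at least one of $\pi(\sigma),\pi(\sigma')$ lies in $L_*$. The corresponding node belongs to both ranges, and we are done.
\end{proof}

Lemmas \ref{l:reroot} and \ref{l:transversal} concern only finite objects, and their proofs go through in PA.

We next approximate a large tree by a folding system. For $\eff\subseteq{}^{\omega_1}2$, let $K=K(\eff)$ be the set of proper initial segments of members of $\eff$. A finite nonempty subset of $K\cup\eff$ closed under $\wedge$ is regarded as a tree whose leaves are its elements from $\eff$.

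\begin{defn}\label{d:fold}
$\Fold(\theta)$ asserts that there are a family $\eff\subseteq{}^{\omega_1}2$ with $|\eff|=\theta$ and $|K|=\aleph_1$, a folding system of length $\omega$, and sequences $\langle x_m:m<\omega\rangle\in\prod_mD_m$ for $x\in K\cup\eff$, with the following property. For every finite $X\subseteq K\cup\eff$ there are arbitrarily large $n$ for which some tree $Y$, with $X\subseteq Y\subseteq K\cup\eff$, satisfies:
\begin{enumerate}
\item[(a)] $y\mapsto y_n$ is an isomorphism from $Y$ onto $D_n$;
\item[(b)] for each $m\geq n$ there is $i<2$ such that $f^m_i(y_m)=y_{m+1}$ for all $y\in Y$.
\end{enumerate}
\end{defn}

\begin{obs}\label{o:threads}
A witness to $\Fold(\theta)$ has the following properties.
\begin{enumerate}
\item If $\sigma\cat i\tle x\in\eff$, there is $k$ such that whenever $k\leq n\leq m$, $x_m$ is a leaf, $\sigma_m\cat i\tle x_m$, and $\sigma_m\prec_n x_m$.
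\item If $\sigma\neq\tau$ are in $K$, there is $k$ such that whenever $k\leq n\leq m$, $\sigma_m,\tau_m$ are nodes and $\pi_n(\sigma_m),\pi_n(\tau_m)$ are defined and distinct.
\item For $\tau\in K$ and $n<\omega$, there is a finite set $P$ of initial segments of $\tau$ such that, for all large $m$, every $\prec_n$-predecessor of $\tau_m$ is $\sigma_m$ for some $\sigma\in P$.
\end{enumerate}
\end{obs}

\begin{proof}
For (1) and (2), apply \ref{d:fold} to the two elements concerned. For (3), apply it to $\{\tau\}$, obtaining $Y$ at some level $n'\geq n$. Every $\prec_n$-predecessor is a $\prec_{n'}$-predecessor, so \ref{o:basic}(1) lets us take $P=\{\sigma\in Y:\sigma\tlf\tau\}$.
\end{proof}

\begin{claim}\label{c:force}
Suppose $\eff\subseteq{}^{\omega_1}2$ has size $\theta\geq\aleph_1$ and $|K|=\aleph_1$. Then some ccc forcing of size $\theta$ forces $\Fold(\theta)$.
\end{claim}

\begin{proof}
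A condition $p$ consists of a finite folding system with last tree $D_{n(p)}$, a tree $Y^p\subseteq K\cup\eff$, and an isomorphism $e^p:Y^p\to D_{n(p)}$. A condition $q$ extends $p$ if its system end-extends that of $p$, $Y^p\subseteq Y^q$, and
\[
e^q\circ(e^p)^{-1}\in\ee_{n(p),n(q)}.
\]

\step{Step 1: Amalgamation.} Suppose $p_0,p_1$ have the same system, ending with $D_n$, and the maps $h_i=(e^{p_i})^{-1}$ satisfy (F1) and (F2). Given a finite $X\subseteq K\cup\eff$, let $Y$ be the closure of $Y^{p_0}\cup Y^{p_1}\cup X$ under $\wedge$. Choose an isomorphism $e$ from $Y$ onto a tree $D_{n+1}$ of finite sequences, and set $f^n_i=e\circ h_i$. This defines a common extension of $p_0$ and $p_1$. Taking $p_0=p_1$ shows that $\{p:X\subseteq Y^p,\ n(p)\geq k\}$ is dense for all $X$ and $k$.

\step{Step 2: The chain condition.} Consider $\aleph_1$ conditions. We may assume that they have the same system, that the sets $Y^p$ form a $\Delta$-system, and that the maps $e^p$ agree on its root. Then every pair satisfies (F1). The nodes in the root have countably many initial segments altogether. After discarding countably many conditions, each of these initial segments which belongs to some $Y^p$ belongs to the root. Now every pair also satisfies (F2), and Step 1 applies.

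\step{Step 3: The generic object.} A generic filter $G$ yields a folding system of length $\omega$. If there is $p\in G$ with $x\in Y^p$ and $n(p)\leq m$, choose an extension $q\in G$ with $n(q)\geq m$ and let $x_m=\pi_m(e^q(x))$. This is independent of the choices, because $G$ is directed. Choose the remaining $x_m$ arbitrarily. For $p\in G$ and extensions $q\in G$, factor $e^q\circ(e^p)^{-1}$ into maps $f^m_i$. This shows that $Y^p$ and $n(p)$ satisfy \ref{d:fold}(a) and (b).
\end{proof}

\begin{concl}\label{c:con}
For $\theta\in\{\aleph_2,\aleph_3\}$, the statement $\Fold(\theta)+2^{\aleph_1}=\theta$ is consistent relative to ZFC.
\end{concl}

\begin{proof}
Begin with a model of CH and $2^{\aleph_1}=\theta$, and apply Claim \ref{c:force} to its set ${}^{\omega_1}2$. Cardinals are preserved. Counting names shows that $2^{\aleph_1}=\theta$ still holds, since $\theta^{\aleph_1}=\theta$ in the ground model.
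\end{proof}

\section{Coding and saturation in Peano arithmetic}\label{s:pa}

\begin{defn}
A model $M$ of PA has \emph{$\aleph_1$-coding} if every function $f:X\to M$ with $X\subseteq M$ and $|X|\leq\aleph_1$ is extended by a sequence which is finite in the sense of $M$.
\end{defn}

We give a coded sequence the value $0$ outside its domain. Finite objects are identified with their numerical codes.

\begin{obs}\label{o:coding}
Suppose $M$ has $\aleph_1$-coding.
\begin{enumerate}
\item $M$ has cofinality at least $\aleph_2$ and has no $(\aleph_0,\aleph_0)$-cut.
\item Any $\aleph_1$ nonstandard elements have a nonstandard lower bound.
\item Every family of $\aleph_3$ nonstandard elements, allowing repetitions, has a subfamily of size $\aleph_2$ with a nonstandard lower bound.
\end{enumerate}
\end{obs}

\begin{proof}
(1) The domain of a coded sequence is bounded. A countable nested sequence of intervals can be coded, and by overspill it stays nested up to a nonstandard index.

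(2) Code a function which is $0$ on $\omega$ and $1$ on the given elements, and take the first place where it is nonzero.

(3) By (2), the coinitiality of $M\setminus\omega$ is at least $\aleph_2$. If it is larger, any subfamily of size $\aleph_2$ will do. If it equals $\aleph_2$, apply the pigeonhole principle to a coinitial set of that size.
\end{proof}

\begin{theorem}\label{t:pa}
Let $M\models PA$ have $\aleph_1$-coding. Then $M$ is $\aleph_2$-saturated in each of the following cases:
\begin{enumerate}
\item[(a)] $\Fold(\aleph_3)$ holds;
\item[(b)] $\Fold(\aleph_2)$ holds and $M$ is an ultrapower of $\mathbb N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Fact \ref{f:pa} and \ref{o:coding}(1), it is enough to rule out $(\aleph_1,\aleph_1)$-cuts. Suppose $\langle[a_\alpha,b_\alpha]:\alpha<\omega_1\rangle$ is one, and fix a witness to the relevant instance of $\Fold$.

\step{Step 1: Passing to a nonstandard level.} We find a nonstandard $m$, a folding system $D_0,\dots,D_m$ in the sense of $M$, a set $\eff'\subseteq\eff$ of size $\aleph_2$, and elements $x_m\in D_m$ for $x\in K\cup\eff'$, such that:
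\begin{enumerate}
\item[(i)] if $\sigma\cat i\tle\xi\in\eff'$, then $\xi_m$ is a leaf, $\sigma_m\cat i\tle\xi_m$, and $\sigma_m\prec_n\xi_m$ for all nonstandard $n\leq m$;
\item[(ii)] each $\sigma_m$, $\sigma\in K$, is a node, and for all nonstandard $n\leq m$ the map $\sigma\mapsto\pi_n(\sigma_m)$ is defined and injective on $K$;
\item[(iii)] for $\tau\in K$ and standard $n$, each $\prec_n$-predecessor of $\tau_m$ is $\sigma_m$ for some $\sigma\tle\tau$.
\end{enumerate}

In case (b), use the natural extensions to $M$ of the folding system and of the sequences $\langle x_m\rangle$. By \L o\'s' theorem and Observation \ref{o:threads}, any nonstandard $m$ works with $\eff'=\eff$.

In case (a), extend the system and each sequence $\langle x_m\rangle$ to a coded sequence. Each instance of Observation \ref{o:threads}, with its $k$ or $P$ fixed, says that some formula $\psi(m)$ about these codes holds in $M$ for all large standard $m$. The same is true of the assertions that $x_m\in D_m$ and that the system is a folding system up to $m$. By overspill, each of these formulas holds for all nonstandard $m$ below some nonstandard bound.

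For a fixed $\xi\in\eff$, only $\aleph_1$ of the formulas refer solely to $K\cup\{\xi\}$. By \ref{o:coding}(2), they have a common nonstandard bound $d_\xi$. By \ref{o:coding}(3), there are $\eff'$ of size $\aleph_2$ and a nonstandard $m$ below $d_\xi$ for all $\xi\in\eff'$. This gives (i)--(iii).

\step{Step 2: Attaching intervals to nodes.} By (ii), $\sigma\mapsto\sigma_m$ is injective on $K$. So there are coded functions $A,B$ with
\[
A(\sigma_m)=a_{\lg(\sigma)},\qquad B(\sigma_m)=b_{\lg(\sigma)}\qquad(\sigma\in K),
\]
where $\lg$ denotes length. For $n\leq m$, call a node $t\in D_m$ \emph{$n$-nested} if $A(t)\leq B(t)$ and
\[
u\prec_n t\ \Longrightarrow\ A(u)\leq A(t)\ \text{ and }\ B(t)\leq B(u).
\]
This is definable in $M$. By (iii), each $\tau_m$ is $n$-nested for all standard $n$, and hence for all $n$ up to some nonstandard bound. Use \ref{o:coding}(2) to fix one nonstandard $n\leq m$ such that $\tau_m$ is $n$-nested for every $\tau\in K$.

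\step{Step 3: A coded transversal.} By (ii) and $\aleph_1$-coding, there is a coded $F$ with $F(\pi_n(\sigma_m))=\sigma_m$ for all $\sigma\in K$. Let $s$ be the set of $n$-nested nodes $t\in D_m$ such that $\pi_n(t)$ is defined and $F(\pi_n(t))=t$. In the sense of $M$, $s$ is an $n$-transversal, and it contains $\sigma_m$ for every $\sigma\in K$.

Apply Lemma \ref{l:transversal} inside $M$ to get a coded rooting $\Lambda$ of $G_n(s)$. For $\xi\in\eff'$, the set $\Lambda(\xi_m)$ is an $M$-finite $\prec_n$-chain of $n$-nested nodes. Let $c_\xi$ be the value of $A$ at its greatest element, or $0$ if it is empty. Then
\begin{equation}\label{e:between}
A(t)\leq c_\xi\leq B(t)\quad\text{for all }t\in\Lambda(\xi_m).
\end{equation}

\step{Step 4: Counting.} For each $\xi\in\eff'$ choose $\alpha(\xi)<\omega_1$ with $c_\xi\notin[a_{\alpha(\xi)},b_{\alpha(\xi)}]$. Since $|K|<|\eff'|$, there are distinct $\xi,\zeta\in\eff'$ with $\xi\rstr\alpha(\xi)=\zeta\rstr\alpha(\zeta)$. Thus $\sigma=\xi\wedge\zeta$ has length at least $\alpha(\xi)=\alpha(\zeta)$.

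By (i), $\xi_m\zeta_m$ is an edge of $G_n(s)$ with label $\sigma_m$. By (R1) we may assume $\sigma_m\in\Lambda(\xi_m)$. Now \eqref{e:between} gives
\[
c_\xi\in[a_{\lg(\sigma)},b_{\lg(\sigma)}]\subseteq[a_{\alpha(\xi)},b_{\alpha(\xi)}],
\]
a contradiction.
\end{proof}

\section{$NSOP_2$ theories when $2^\kappa=\kappa^+$}\label{s:nsop}

In this section we follow the plan of \cite{DS}: realize types one at a time while keeping a fixed cut unfilled. Kim-independence, written $\ind$, makes the successor step short. The following facts were proved for $NSOP_1$ theories, and apply to $NSOP_2$ theories by \cite{Mu}.

\begin{fact}[\cite{KR1,KR2}]\label{f:kim}
Let $T$ be $NSOP_2$ and let $N\prec N'$ be models of $T$.
\begin{enumerate}
\item If $\operatorname{tp}(c/N')$ is an heir of $\operatorname{tp}(c/N)$, then $c\ind_NN'$. (This is a case of symmetry.)
\item If $c\ind_NN'$ and $c\ind_{N'}a$, then $c\ind_Na$.
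\item If $c\ind_Na^0$ and $\bar a=\langle a^i:i<\omega\rangle$ is a Morley sequence in a global type finitely satisfiable in $N$, then there is $c'\equiv_{Na^0}c$ such that $\bar a$ is indiscernible over $Nc'$ and $c'\ind_N\bar a$.
\end{enumerate}
\end{fact}

Fix a regular uncountable $\kappa$ and an $NSOP_2$ theory $T$. Let $T_1$ be a complete theory of size at most $\kappa$ with Skolem functions which interprets $T$. Suppose that, in some model of $T_1$, a definable linear order $(P,<)$ has type $\omega$. Then in every model, each nonempty bounded definable subset of $P$ has a greatest element. For $M\models T_1$, write $M^T$ for the interpreted model of $T$. We identify an interval of $P$ with its pair of endpoints.

\begin{lemma}\label{l:step}
Suppose $M\models T_1$ has size $\kappa$, and $\langle I_\alpha:\alpha<\kappa\rangle$ is a decreasing sequence of intervals of $P^M$ with no common point in $M$. Then every $T$-type $p\in S(M^T)$ is realized in some $M'\succ M$ of size $\kappa$ in which these intervals still have no common point.
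\end{lemma}

\begin{proof}
Write the vocabulary and the model as continuous increasing unions $\bigcup_{\delta<\kappa}\tau_\delta$ and $\bigcup_{\delta<\kappa}M_\delta$ of sets of size less than $\kappa$. There is a club $C$ of $\delta$ such that:
\begin{enumerate}
\item[(a)] $\tau_\delta$ contains the symbols used to define $(P,<)$ and to interpret $T$, and $M_\delta\prec M\rstr\tau_\delta$;
\item[(b)] no element of $M_\delta$ lies in $I_\delta$;
\item[(c)] $p$ is an heir of $p\rstr M^T_\delta$.
\end{enumerate}
Work in a monster model of $T_1$. It suffices to prove the consistency of
\[
p(x)\cup\{g(x)\notin I_\delta:\delta\in C,\ g\text{ a $\tau_\delta$-term with parameters in }M_\delta\},
\]
since we can then take the Skolem hull of $M$ and a realization.

\step{Step 1: Disjoint copies.} Let $\delta\in C$ and let $a$ be any finite tuple. Working in the vocabulary $\tau_\delta$, we show that there is a Morley sequence $\langle(a^i,I^i):i<\omega\rangle$, in a global type finitely satisfiable in $M_\delta$, which starts with $(a,I_\delta)$ and has pairwise disjoint intervals.

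Let $\chi(y,I)\in\operatorname{tp}(a,I_\delta/M_\delta)$. Suppose every interval $I$ from $M_\delta$ satisfying $\exists y\,\chi(y,I)$ meets $I_\delta$. By (b), each such interval contains $I_\delta$, so any two of them meet. Their left endpoints therefore have a greatest element $z\in M_\delta$, which belongs to all of them. By elementarity $z\in I_\delta$, contradicting (b).

Hence $\operatorname{tp}(a,I_\delta/M_\delta)$ is finitely satisfiable by pairs from $M_\delta$ whose interval misses $I_\delta$. It thus has a global coheir containing the formula $I\cap I_\delta=\emptyset$. In a Morley sequence for this coheir starting with $(a,I_\delta)$, the first two intervals are disjoint. By indiscernibility, all of them are pairwise disjoint.

\step{Step 2: Descending through the levels.} Suppose the displayed set is inconsistent. Then for some $\delta_0<\dots<\delta_{n-1}$ in $C$, some $r<\omega$, and some $\tau_{\delta_l}$-terms $g_{l,j}$ over $M_{\delta_l}$, a formula of $p$ implies $\vartheta_n$, where
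\[
\vartheta_k(x)=\bigvee_{l<k}\ \bigvee_{j<r}\ g_{l,j}(x)\in I_{\delta_l}.
\]
Let $N_k=M^T_{\delta_k}$ for $k<n$, and $N_n=M^T$. We prove by downward induction on $k\leq n$:
\begin{quote}
$(*)_k$ There are a $T$-formula $\varphi(x,a)$ implying $\vartheta_k(x)$ and an element $c\models p\rstr N_k$ such that $\varphi(c,a)$ holds and $c\ind_{N_k}a$.
\end{quote}
The statement $(*)_n$ holds with $a\in N_n$. Suppose $\varphi,a,c$ witness $(*)_{k+1}$. By (c) and Fact \ref{f:kim}(1),(2), we have $c\ind_{N_k}a$. Take $\langle(a^i,I^i)\rangle$ from Step 1 for $\delta=\delta_k$. Since $\vartheta_k$ and the $g_{k,j}$ are defined over $M_{\delta_k}$ in the vocabulary $\tau_{\delta_k}$, for each $i$
\[
\varphi(x,a^i)\ \vdash\ \vartheta_k(x)\vee\bigvee_{j<r}g_{k,j}(x)\in I^i.
\]
As $r$ points cannot meet $r+1$ disjoint intervals, $\bigwedge_{i\leq r}\varphi(x,a^i)$ implies $\vartheta_k$. In the sense of $T$, $\langle a^i\rangle$ is a Morley sequence in a global type finitely satisfiable in $N_k$. So Fact \ref{f:kim}(3) supplies a realization $c'$ of this conjunction which witnesses $(*)_k$.

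Finally $(*)_0$ is absurd, because $\vartheta_0$ is the empty disjunction.
\end{proof}

\begin{theorem}\label{t:nonmax}
If $\kappa$ is regular and uncountable, $2^\kappa=\kappa^+$, and $T$ is $NSOP_2$, then $\tord\tlf^*_{\kappa^+}T$ fails.
\end{theorem}

\begin{proof}
Let $T_*$, of size at most $\kappa$, interpret both theories. Expand a model of $T_*$ by a predicate $P$ for a subset of the dense order of type $\omega$, and by Skolem functions. Let $T_1$ be the resulting theory. Realizing one strictly smaller interval at each step, and choosing it to contain no earlier element, we obtain $M_0\models T_1$ of size $\kappa$ with a decreasing sequence $\langle I_\alpha:\alpha<\kappa\rangle$ of infinite intervals of $P$ having no common point.

Using Lemma \ref{l:step} and $2^\kappa=\kappa^+$, build a continuous elementary chain $\langle M_i:i<\kappa^+\rangle$ of models of size $\kappa$ in which the intervals have no common point, so that each $T$-type over each $M_i^T$ is realized at some stage. If $M$ is the union, then $M^T$ is $\kappa^+$-saturated. The dense order is not. For if $z$ lay between the endpoints of every $I_\alpha$, the greatest element of $P$ which is at most $z$ would belong to every $I_\alpha$.
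\end{proof}

\section{The maximal class at $\aleph_2$}

It remains to obtain $\aleph_1$-coding from saturation of a theory with $TP_2$. Let $T$ have $TP_2$ and let $T_0$ be arbitrary. Choose models of $T$ and of $T_0$ with universe $\omega$, in disjoint vocabularies, the first containing an array as in Fact \ref{f:tp2}. Let $\mathfrak N$ be the expansion of $\mathbb N$ by both structures and by the map $(i,j)\mapsto\bar a_{i,j}$. Its vocabulary is countable.

\begin{claim}\label{c:tp2}
Let $N\equiv\mathfrak N$, and let $M$ be its arithmetic reduct.
\begin{enumerate}
\item If the $T$-reduct of $N$ is $\aleph_2$-saturated, then $M$ has $\aleph_1$-coding.
\item If $M$ is $\aleph_2$-saturated, then so is $N$.
\end{enumerate}
\end{claim}

\begin{proof}
By elementary equivalence, $N$ satisfies induction for all formulas, and the restriction of a definable set or function to a bounded initial segment is coded in $M$.

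(1) Let $f:X\to M$ with $|X|\leq\aleph_1$. The set $\{\varphi(\bar x,\bar a_{i,f(i)}):i\in X\}$ is finitely satisfiable, so it has a realization $\bar c$. For each $i$ there is at most one $j$ with $\varphi(\bar c,\bar a_{i,j})$. Hence $f$ extends to a definable function, and we need only show that $X$ is bounded.

The model $N$ is uncountable, so it has a nonstandard element $d$. By what was just proved, every subset of $\omega$ is the trace of a coded subset of $[0,d)$. So $[0,2^d)$ is uncountable. Thus $X$ is the image of a subset of $[0,2^d)$ of size at most $\aleph_1$ under a function, which extends to a definable one. Definable images of bounded sets are bounded.

(2) A type of size at most $\aleph_1$ is finitely satisfiable below some $d$, as $M$ has cofinality at least $\aleph_2$. Replace each of its formulas by membership in the coded subset of $[0,d)$ which it defines. The resulting arithmetic type is realized in $M$.
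\end{proof}

\begin{theorem}\label{t:main}\mbox{}
\begin{enumerate}
\item If $2^{\aleph_1}=\aleph_2$, then $T$ is $\tlf^*_{\aleph_2}$-maximal if and only if it has $SOP_2$.
\item If $\Fold(\aleph_3)$ holds, then every non-simple theory is $\tlf^*_{\aleph_2}$-maximal. This is consistent with $2^{\aleph_1}=\aleph_3$.
\end{enumerate}
In particular, if ZFC is consistent, it does not decide whether $\tfeq$ is $\tlf^*_{\aleph_2}$-maximal, nor whether $SOP_2$ characterizes $\tlf^*_{\aleph_2}$-maximality.
\end{theorem}

\begin{proof}
Part (1) follows from Fact \ref{f:sop2} and Theorem \ref{t:nonmax}. For (2), by Facts \ref{f:sop2} and \ref{f:tp2} we may assume that $T$ has $TP_2$. Given $T_0$, Claim \ref{c:tp2} and Theorem \ref{t:pa}(a) show that the countable theory $\operatorname{Th}(\mathfrak N)$ witnesses $T_0\tlf^*_{\aleph_2}T$. The consistency statement is Conclusion \ref{c:con}.
\end{proof}

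\begin{theorem}\label{t:keisler}
If $\Fold(\aleph_2)$ holds, then every regular ultrafilter on $\omega_1$ which saturates some non-simple theory is $\aleph_2$-good. This is consistent with $2^{\aleph_1}=\aleph_2$.
\end{theorem}

\begin{proof}
Suppose $\mathcal D$ saturates a non-simple $T$. As before, we may assume that $T$ has $TP_2$. Given $T_0$, apply Claim \ref{c:tp2} and Theorem \ref{t:pa}(b) to $N=\mathfrak N^{\omega_1}/\mathcal D$. It follows that $\mathcal D$ saturates $T_0$. Since $T_0$ was arbitrary, $\mathcal D$ is $\aleph_2$-good. Consistency again follows from \ref{c:con}.
\end{proof}

\begin{concl}\label{c:pa}
The statement that every model of PA with $\aleph_1$-coding is $\aleph_2$-saturated holds under $\Fold(\aleph_3)$ and fails under $2^{\aleph_1}=\aleph_2$.
\end{concl}

\begin{proof}
The first assertion is Theorem \ref{t:pa}(a). For the second, form $\mathfrak N$ from $T=\tfeq$ and $T_0=\tord$. By Theorem \ref{t:nonmax}, some $N\equiv\mathfrak N$ is not $\aleph_2$-saturated although its $T$-reduct is. By Claim \ref{c:tp2}, its arithmetic reduct is a counterexample.
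\end{proof}

\begin{disc}
\emph{Under $\Fold(\aleph_2)+2^{\aleph_1}=\aleph_2$, the theory $\tfeq$ is maximal for regular ultrafilters on $\omega_1$ but is not $\tlf^*_{\aleph_2}$-maximal. So the two orders can have different maximal classes at the same degree of saturation. Step 1 of Theorem \ref{t:pa} shows where they part. An ultrapower extends all standard sequences coherently, while in a general model each code is reliable only up to its own nonstandard bound.}
\end{disc}

The proof of Theorem \ref{t:pa} uses overspill from $\omega$ and the finiteness of the sets in \ref{o:threads}(3). We do not know how to carry it out for longer cuts.

\begin{qst}
Is it consistent that $\tfeq$ is $\tlf^*_{\aleph_3}$-maximal? Is it consistent that it is $\tlf^*_\lambda$-maximal for all sufficiently large regular $\lambda$?
\end{qst}

\begin{qst}
Does GCH imply that some regular ultrafilter on $\omega_1$ saturates $\tfeq$ without being $\aleph_2$-good?
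\end{qst}

\end{document}
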